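\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\oG}{\overline G}
\newcommand{\p}{\mathfrak p}
\newcommand{\gr}{\mathrm{gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\title{Images of K\"ahler groups in products of more than three surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Llosa Isenrich determined the K\"ahler subgroups of a product of three surface groups, and the images of K\"ahler groups in such a product under maps given by fibrations. We obtain both classifications for four factors, up to finite index. Plane quartics give rise to an exceptional family of images which are not virtually K\"ahler. We then decide whether such images are always virtually coabelian. They are for up to five factors, but not in general: Hecke translates of a fibration of a ball quotient give a counterexample with $267$ factors.
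\end{abstract}

\maketitle

\section{Introduction}

Fundamental groups of compact K\"ahler manifolds are called \emph{K\"ahler groups}.

\medskip
\noindent\textbf{Convention.} The letters $S_i$, $S_i'$ denote closed Riemann surfaces of genus at least two, and $\G_i$, $\G_i'$ their fundamental groups, which we call \emph{surface groups}. We write $D=\G_1\times\dots\times\G_r$ and $p_i:D\to\G_i$ for the projections. Manifolds are connected.
\medskip

The fibrations of a compact K\"ahler manifold over curves combine to a map to a product of curves. The following two problems about such maps go back to Delzant and Gromov \cite{DG}.

\begin{question}\label{q1}
Which subgroups of $D$ are K\"ahler groups?
\end{question}

\begin{question}\label{q2}
Which subgroups of $D$ have the form $f_*(\pi_1(X))$, with $X$ compact K\"ahler and $f:X\to S_1\times\dots\times S_r$ holomorphic?
\end{question}

Dimca, Papadima and Suciu \cite{DPS} found K\"ahler subgroups which are not virtually products, using maps onto elliptic curves. Llosa Isenrich \cite{L20} constructed more from maps onto powers of an elliptic curve. In \cite[Theorem 1.1]{L24} he proved that for $r=3$ every admissible image of infinite index, in the sense below, virtually comes from a map onto an elliptic curve, and he answered Question \ref{q1} for three factors. To our knowledge no classification was available for any $r\geq4$; compare the introduction of \cite{HLPSV}.

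\begin{definition*}
A subgroup of $D$ is \emph{subdirect} if it projects onto each $\G_i$, and \emph{full} if it meets each $\G_i$ non-trivially. It is \emph{virtually coabelian} if it contains $[D_0,D_0]$ for some finite index subgroup $D_0\leq D$.

For $X$ compact K\"ahler, a homomorphism $\phi:\pi_1(X)\to D$ is \emph{admissible} if its image is full and subdirect and every $\ker(p_i\circ\phi)$ is finitely generated.

An \emph{additive map} is a holomorphic map $h=\sum h_i:S_1\times\dots\times S_r\to B$ to an abelian variety which is surjective on fundamental groups.
\end{definition*}

Our first result settles the case of four factors.

\begin{theorem}\label{thmFour}
Let $\phi:\pi_1(X)\to\G_1\times\dots\times\G_4$ be admissible, with image $\oG$ of infinite index. Then there are finite index subgroups $\G_i'\leq\G_i$, complex structures on the corresponding surfaces $S_i'$, and an additive map $h:S_1'\times\dots\times S_4'\to B$, such that $\ker h_*$ is a finite index subgroup of $\oG$ and $h$ has one of the following types:
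\begin{enumerate}
\item $B$ is an elliptic curve and at least three of the $h_i$ are non-constant;
\item $B$ is an abelian surface and $h_i+h_j:S_i'\times S_j'\to B$ is onto for all $i\neq j$;
\item there are a smooth plane quartic $Q$, branched covers $q_i:S_i'\to Q$ and an isogeny $B\to\mathrm{Jac}(Q)$ which, up to translation, turns $h$ into $(x_i)\mapsto[\sum q_i(x_i)-K_Q]$.
\end{enumerate}
All three types occur. For every additive map of type (1) or (2), $\ker h_*$ is the fundamental group of the smooth generic fibre of $h$. In type (3) no finite index subgroup of $\oG$ is K\"ahler.
\end{theorem}

Thus, unlike for three factors, an admissible image need not be virtually K\"ahler. The answer to Question \ref{q1} is as follows.

\begin{corollary}\label{corFour}
Every K\"ahler subgroup of a product of four surface groups has a finite index subgroup isomorphic to
\begin{itemize}
\item a product of $\ZZ^{2l}$ and $s$ surface groups, with $2l+s\leq4$; or
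\item $\ker h_*$ for an additive map $h$ of type (1), on three or four factors, or of type (2).
\end{itemize}
Conversely, all of these groups are K\"ahler.
\end{corollary}

Finitely presented full subdirect products of three surface groups are virtually coabelian for algebraic reasons. With more factors they are only virtually conilpotent \cite{BHMS}. The main step towards Theorem \ref{thmFour} is to exclude non-abelian nilpotent quotients by a geometric argument. We say that $f:X\to S_1\times\dots\times S_r$ \emph{geometrically surjects onto $m$-tuples} if its composition with the projection to any $m$ factors is onto.

\begin{theorem}\label{thmCoab}
Let $2\leq m\leq r<3m$. Let $X$ be compact K\"ahler and let $f:X\to S_1\times\dots\times S_r$ be a holomorphic map which geometrically surjects onto $m$-tuples. Then there are finite unramified covers $X'\to X$ and $S_i'\to S_i$, a lift $f':X'\to\prod S_i'$ of $f$, and an additive map $h:\prod S_i'\to B$ such that
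\[
h\circ f'\ \text{is constant}\qquad\text{and}\qquad f'_*(\pi_1(X'))=\ker h_*.
\]
In particular, for $r\leq5$ every admissible homomorphism has virtually coabelian image.
\end{theorem}

The range known before was $r<2m$. There, virtual surjection onto $m$-tuples on the level of groups already suffices; see Kuckuck \cite[Corollary 3.6]{Kuc} and \cite{L20}.

These results suggest that \cite[Theorem 1.1]{L24} should hold for every $r$, with an abelian variety in place of the elliptic curve. We show that this is false.

\begin{theorem}\label{thmCounter}
For every $r\geq267$ there are a smooth projective variety $X$ and a holomorphic map $f:X\to S_1\times\dots\times S_r$ such that $f_*$ is admissible and its image is finitely presented, but not virtually coabelian. For $r=267$ one can take $X$ to be a compact quotient of the unit ball in $\CC^2$.
\end{theorem}

Theorems \ref{thmCoab} and \ref{thmCounter} both concern quadratic relations between one-forms pulled back from the factors. The model is the relation between logarithmic forms which underlies the five-term equation of the dilogarithm. We show that it has no analogue with five terms for holomorphic forms on closed curves, and that it has one with at most $267$ terms.

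We do not determine the least $r$ for which Theorem \ref{thmCounter} holds; it lies between $6$ and $267$. Moreover, that theorem concerns Question \ref{q2}. We leave open whether a full subdirect product which is itself K\"ahler must be virtually coabelian when $r\geq6$.

\subsection*{Structure}
Section \ref{secBack} collects known facts. Theorem \ref{thmCoab} is proved in Section \ref{secQuad} and applied to four factors in Section \ref{secFour}. Section \ref{secBall}, which depends only on Section \ref{secBack}, contains the proof of Theorem \ref{thmCounter}.

\section{Background}\label{secBack}

We use the following results of Siu, Beauville and Catanese; see \cite[Chapter 2]{Py}.

\begin{theorem}\label{thmSB}
Let $X$ be a compact K\"ahler manifold.
\begin{enumerate}
\item A holomorphic map with connected fibres from $X$ onto a curve of genus at least two is holomorphic in the orbifold sense for an orbifold structure on the curve, such that the induced map to the orbifold fundamental group is onto and has finitely generated kernel.
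\item An epimorphism with finitely generated kernel from $\pi_1(X)$ to a surface group is induced by a holomorphic map with connected fibres, for some complex structure on the surface.
\item An epimorphism from $\pi_1(X)$ to a surface group or a non-abelian free group factors through an epimorphism with finitely generated kernel onto a cocompact Fuchsian group.
\end{enumerate}
\end{theorem}

A surjective holomorphic map of compact complex manifolds has finite index image on fundamental groups. So if $f$ geometrically surjects onto pairs, then $\oG=f_*(\pi_1(X))$ has finite index image in every $\G_i\times\G_j$. Such a subgroup is finitely presented \cite[Theorem A]{BHMS}. Moreover, the finite index subgroups $\G_i'=\bigcap_{j\neq i}p_i(\oG\cap\ker p_j)$ satisfy
\begin{equation}\label{eqNil}
\gamma_{r-1}(\G_i')\leq\oG,
\end{equation}
where $\gamma_k$ denotes the lower central series. Indeed, as in \cite{BHMS}, an iterated commutator with one entry from each $\oG\cap\ker p_j$, $j\neq i$, lies in $\G_i$.

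The next lemma is essentially contained in \cite[Section 9]{L20}.

\begin{lemma}\label{lemAdm}
Let $X$ be compact K\"ahler and $r\geq2$.
\begin{enumerate}
\item For suitable complex structures on the $S_i$, an admissible homomorphism is induced by a holomorphic map which geometrically surjects onto pairs.
\item If a holomorphic map $f:X\to\prod S_i$ geometrically surjects onto pairs, then there are a finite unramified cover $X'\to X$, branched covers $S_i'\to S_i$ and a holomorphic lift $f':X'\to\prod S_i'$ such that $f'_*$ is admissible and has finitely presented image.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Theorem \ref{thmSB}(2) provides maps $f_i$ with connected fibres. If the image of $(f_i,f_j)$ were a curve, it would project bijectively to $S_i$ and to $S_j$. Then $\ker f_{i*}=\ker f_{j*}$, which contradicts fullness.

(2) Applying Theorem \ref{thmSB}(1) to the Stein factorisations of the $f_i$ gives epimorphisms $\pi_1(X)\to\Delta_i$ onto cocompact Fuchsian groups, with finitely generated kernels. Choose a finite index subgroup $\pi_1(X')$ whose images $\G_i'\leq\Delta_i$ are all torsion-free, and let $S_i'$ be the corresponding orbifold covers. The lift $f'$ has subdirect image and the $\ker f'_{i*}$ are finitely generated. It still geometrically surjects onto pairs. So its image is finitely presented, and it is full by \eqref{eqNil}.
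\end{proof}

We also recall a standard fact about K\"ahler subgroups.

\begin{lemma}\label{lemSub}
Let $G\leq\Lambda_1\times\dots\times\Lambda_r$ be a K\"ahler full subdirect product of subgroups of surface groups. If $\Lambda_i$ is not cyclic, then it is a surface group and $G\cap\ker p_i$ is finitely generated.
\end{lemma}

\begin{proof}
Factor $p_i$ as $G\to\Delta\to\Lambda_i$ using Theorem \ref{thmSB}(3). The image of $G\cap\Lambda_i$ in the Fuchsian group $\Delta$ is a non-trivial normal subgroup, so it has trivial centraliser. It commutes with the image of $G\cap\ker p_i$. Hence $\Delta\to\Lambda_i$ is an isomorphism.
\end{proof}

\section{From quadratic relations to coabelian subgroups}\label{secQuad}

We write $\Omega(Y)$ for the space of holomorphic one-forms on $Y$. Theorem \ref{thmCoab} will follow from the next statement.

\begin{proposition}\label{propKey}
Let $2\leq m\leq r<3m$. Let $V\subset\prod_{i=1}^rS_i$ and $V'\subset\prod_{i=1}^rS_i'$ be irreducible subvarieties which project onto every product of $m$ factors. Let $k_i\in\Omega(S_i)\otimes\Omega(S_i')$ be tensors, none of rank one, such that
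\begin{equation}\label{eqRel}
\sum_{i=1}^rk_i(x_i,y_i)=0\quad\text{on }T_xV\otimes T_yV'
\end{equation}
for all smooth points $x\in V$, $y\in V'$. Then all $k_i$ are zero.
\end{proposition}

The proof uses the linear algebra behind the classical bounds of Castelnuovo and Bol.

\begin{lemma}\label{lemLin}
For $1\leq a\leq d$ let $\ell_{a,1},\dots,\ell_{a,r}$ be linear forms on a vector space $T_a$, any $m$ of which are independent. Then any at most $d(m-1)+1$ of the tensors $\ell_{1,i}\otimes\dots\otimes\ell_{d,i}$ are independent.
\end{lemma}

\begin{proof}
Single out an index $i$ and divide the other indices involved into $d$ sets of size at most $m-1$. Choose $v_a\in T_a$ with $\ell_{a,i}(v_a)\neq0$ and $\ell_{a,j}(v_a)=0$ for $j$ in the $a$-th set. Now evaluate on $v_1\otimes\dots\otimes v_d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propKey}]
After taking general hyperplane sections, $\dim V=\dim V'=m$. Call a smooth point of $V$ or $V'$ \emph{good} if any $m$ of the projections give local coordinates there. Good points form a dense Zariski open set. So there is a dense Zariski open set $U\subset S_1\times\dots\times S_m$ over which $V$ is an unramified cover consisting of good points.

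Suppose that $I=\{i:k_i\neq0\}$ is non-empty. Lemma \ref{lemLin} with $d=2$, applied at a general point, gives $|I|\geq2m$. We may assume that $1,\dots,m\in I$.

\smallskip
\emph{Step 1: common zeros.}
For $i\in I$ the zero divisor of $k_i$ in $S_i\times S_i'$ has a component which dominates both factors. Otherwise the forms $k_i(\cdot,t)$ would have the same divisor for general $t$, and $k_i$ would have rank one. Near a general $t\in S_i'$ the union of these components consists of the disjoint graphs of finitely many local biholomorphisms $\xi$ from $S_i'$ to $S_i$. We call them the \emph{moving zeros} of $k_i$. The rest of the divisor of $k_i(\cdot,t)$ is locally independent of $t$.

Choose a small ball $W$ of good points of $V'$ such that $(\xi_1(y_1),\dots,\xi_m(y_m))\in U$ for all $y\in W$ and every choice of moving zeros $\xi_1,\dots,\xi_m$ of $k_1,\dots,k_m$. For each of these finitely many choices, fix a lift to a local biholomorphism $x:W\to V$. At $(x(y),y)$ the first $m$ terms of \eqref{eqRel} vanish and at most $2m-1$ terms remain. By Lemma \ref{lemLin} these vanish as well:
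\[
k_j(x_j(y),y_j)=0\qquad\text{for all }j\in I,\ y\in W.
\]
Thus the non-constant functions $x_j(y)$ and $y_j$ are dependent. After replacing $W$ by a smaller ball, we have $x_j(y)=\xi_j(y_j)$ for a moving zero $\xi_j$ of $k_j$, for every $j\in I$. In local coordinates $s$ on $S_j$ and $t$ on $S_j'$ we may then write
\[
k_j=\kappa_j(s,t)\,(s-\xi_j(t))^{e_j}\,ds\otimes dt,\qquad e_j\geq1,\quad\kappa_j(\xi_j(t),t)\neq0.
\]
We use the same coordinates $t$ for all choices.

\smallskip
\emph{Step 2: a cubic relation.}
Put $e=\min e_j$. Let $y(\epsilon)$ be an arc in $W$ with $y(0)=y$ and $\dot y(0)=v$. Evaluate \eqref{eqRel} at $(x(y),y(\epsilon))$ on $dx(v)\otimes\dot y(\epsilon)$. The coefficient of $\epsilon^e$ gives
\[
\sum_{j:\,e_j=e}c_j\,dy_j(v)^{e+2}=0,\qquad c_j=\kappa_j(\xi_j(y_j),y_j)\,\xi_j'(y_j)^{e+1}\neq0.
\]
By polarisation this is a linear relation between the tensors $dy_j^{\otimes(e+2)}$. By Lemma \ref{lemLin} it has at least $(e+2)(m-1)+2$ terms. As $m\geq2$ and $r\leq3m-1$, this forces $e=1$, $|I|=3m-1$ and $e_j=1$ for all $j$. In particular all moving zeros of $k_1$ are simple, and
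\begin{equation}\label{eqCubic}
\sum_{j=1}^{3m-1}c_j\,dy_j^{\otimes3}=0.
\end{equation}
Fix $y$. Regard $k_j/dt$ as a function of $t$ with values in $\Omega(S_j)$, and let $\eta_j\in\Omega(S_j)$ be its derivative at $y_j$. Then
\begin{equation}\label{eqc}
c_j\,dt=-\xi_j^*\eta_j\quad\text{at }y_j.
\end{equation}
So $c_j$ depends on our choices only through $\xi_j$.

\smallskip
\emph{Step 3: Abel's theorem.}
Change $\xi_1$ while keeping $\xi_2,\dots,\xi_m$. The difference of the two relations \eqref{eqCubic} has no term with $j=2$. It therefore has at most $3m-2$ terms, and is trivial by Lemma \ref{lemLin}. Hence $c_1$ has the same non-zero value for all moving zeros $\xi_1$ of $k_1$.

On the other hand, the divisors of the forms $k_1(\cdot,t)$ are linearly equivalent. Abel's theorem gives $\sum_{\xi_1}\xi_1^*\eta=0$ for every $\eta\in\Omega(S_1)$. For $\eta=\eta_1$ this says, by \eqref{eqc}, that the values of $c_1$ add up to zero. This is a contradiction.
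\end{proof}

\begin{corollary}\label{corInj}
Let $f$ be as in Theorem \ref{thmCoab} and let $P_i$ be the kernel of the cup product $\bigwedge^2H^1(S_i,\QQ)\to H^2(S_i,\QQ)$. Then $\bigoplus_iP_i\to\bigwedge^2H^1(X,\QQ)$ is injective.
\end{corollary}

\begin{proof}
The kernel is a Hodge substructure. If it is non-zero, then its complexification contains a non-zero element $(k_i)$ which is either of type $(2,0)$, or real of type $(1,1)$. Put $V=f(X)$.

In the first case the $k_i\in\Omega(S_i)^{\otimes2}$ are alternating, so they have even rank. Proposition \ref{propKey} with $V'=V$ gives a contradiction. In the second case $k_i=\sqrt{-1}\sum a_{st}\,\alpha_s\wedge\overline{\alpha}_t$ for an orthonormal basis $(\alpha_s)$ of $\Omega(S_i)$ and a Hermitian matrix $(a_{st})$ of trace zero. Such a matrix does not have rank one. We apply Proposition \ref{propKey} with $S_i'$ and $V'$ the complex conjugates of $S_i$ and $V$.
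\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCoab}]
The hypotheses are preserved by lifting $f$ to finite covers. By \eqref{eqNil} we may thus assume that $\oG=f_*(\pi_1(X))$ contains $\gamma_c(D)$ for some $c\geq2$.

Let $\gr_kD=(\gamma_kD/\gamma_{k+1}D)\otimes\QQ=\bigoplus_i\gr_k\G_i$, and let $L_k\subset\gr_kD$ be spanned by the image of $\gamma_k\oG$. The space $\gr_2\G_i$ is the quotient of $\bigwedge^2H_1(S_i,\QQ)$ by the surface relation, so it is dual to $P_i$. The commutator map $\bigwedge^2H_1(X,\QQ)\to\gr_2D$ is dual to the map in Corollary \ref{corInj}. Hence $L_2=\gr_2D$.

Since $L_1$ projects onto each $\gr_1\G_i$, we have $[L_1,\gr_k\G_i]=\gr_{k+1}\G_i$. By induction $L_k=\gr_kD$ for all $k\geq2$. As $\gamma_cD\leq\oG$, it follows that $\oG\cap[D,D]$ has finite index in $[D,D]$.

As in \cite[Section 3]{L24}, let $B$ be the quotient of $\prod\mathrm{Jac}(S_i)$ by the image of the Albanese torus of $X$. The natural map $h:\prod S_i\to B$ is additive, and $h\circ f$ is constant. The group $\pi_1(B)$ is the quotient of $H_1(D,\ZZ)$ by the saturation of the image of $\oG$. So $\oG\cdot[D,D]$ has finite index in $\ker h_*$, and therefore so does $\oG$.

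Subgroups of the finitely generated nilpotent group $D/\gamma_cD$ are separable. Hence there is a finite index subgroup $D_0\leq D$ with $D_0\cap\ker h_*=\oG$. Put $D'=\prod(D_0\cap\G_i)$. The covers of $\prod S_i$, $X$ and $B$ corresponding to $D'$, $f_*^{-1}(D')$ and $h_*(D')$ have the required properties.

The last assertion is the case $m=2$, by Lemma \ref{lemAdm}(1).
\end{proof}

\section{The four factor case}\label{secFour}

We need two classical results on webs; see \cite[Chapters 2--4]{PP}. A planar $d$-web is given by germs of submersions $u_1,\dots,u_d$ from a smooth surface to curves, with pairwise independent differentials. Its \emph{abelian relations} are the tuples $(\alpha_i)$ of germs of holomorphic one-forms on these curves with $\sum u_i^*\alpha_i=0$. Its \emph{rank} is the dimension of the space of abelian relations.

\begin{theorem}[Bol, Lie]\label{thmLie}
A planar $d$-web has rank at most $(d-1)(d-2)/2$. A $4$-web of rank three is isomorphic to the web on a germ of the dual plane given by the four points $q_1,\dots,q_4$ in which a variable line meets a reduced plane quartic $Q$ transversally. Its abelian relations are the tuples $(q_i^*\omega)$, with $\omega$ a section of the dualising sheaf $\omega_Q\cong\mathcal O_Q(1)$.
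\end{theorem}

\begin{proposition}\label{propTypes}
Let $2\leq r\leq4$ and let $f:X\to\prod S_i$ geometrically surject onto pairs. Let $h:\prod S_i\to B\neq0$ be an additive map with $h\circ f$ constant. Then $h$ has type (1), or $r=4$ and $h$ has type (2) or (3). In type (3) the divisor $\sum q_i(f_i(x))$ is cut out by a line for every $x\in X$.
\end{proposition}

\begin{proof}
Cut $f(X)$ down to a surface by general hyperplanes. Near a general point of this surface the projections define an $r$-web. The map $\eta\mapsto(h_i^*\eta)$ sends $\Omega(B)$ to its abelian relations, and it is injective because $h_*$ is onto. Theorem \ref{thmLie}, applied to the web and its subwebs, shows the following:
\begin{itemize}
\item for $\eta\neq0$ at least three of the forms $h_i^*\eta$ are non-zero;
\item if $\dim B\geq2$, then $r=4$ and all $h_i$ are non-constant;
\item $\dim B\leq3$.
\end{itemize}
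If $\dim B=1$, we have type (1). Let $\dim B=2$. If $h_i+h_j$ were not onto, all tangent lines of $h_i(S_i)$ and $h_j(S_j)$ would be parallel. Some $\eta\neq0$ would then vanish on both curves, which is excluded. So we have type (2).

Let $\dim B=3$. Theorem \ref{thmLie} gives a quartic $Q$, germs of maps $q_i$ from $S_i$ to $Q$, and an isomorphism $\eta\mapsto\omega_\eta$ from $\Omega(B)$ to $H^0(Q,\omega_Q)$ with
\begin{equation}\label{eqLie}
h_i^*\eta=q_i^*\omega_\eta.
\end{equation}
Since $\omega_Q\cong\mathcal O_Q(1)$, we have $q_i=[h_i^*\eta_0:h_i^*\eta_1:h_i^*\eta_2]$ for a basis $\eta_0,\eta_1,\eta_2$ of $\Omega(B)$. So $q_i$ extends to $S_i$, and \eqref{eqLie} holds globally.

A line meets every component of $Q$, so every component is the image of some $q_i$. By \eqref{eqLie}, no section of $\omega_Q$ has a pole on the normalisation of $Q$. The normalisation thus carries three independent holomorphic one-forms, and $Q$ is smooth.

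By \eqref{eqLie} again, the induced isomorphism $\Omega(B)^*\to\Omega(Q)^*$ maps the lattice $\pi_1(B)=\sum h_{i*}H_1(S_i,\ZZ)$ into $H_1(Q,\ZZ)$. This gives the isogeny. Finally, the class of $\sum q_i(f_i(x))$ is independent of $x$, and it is $K_Q$ on our germ of a surface.
\end{proof}

For types (1) and (2) we prove a Lefschetz theorem by the Morse-theoretic method of Andreotti and Frankel. Type (1) is already known; see \cite{DPS} and \cite[Section 2]{L24}.

\begin{proposition}\label{propLef}
Let $h:Y=\prod S_i\to B$ be an additive map of type (1) or (2). Then its smooth generic fibre $H$ is connected, and $\pi_1(H)\to\ker h_*$ is an isomorphism.
\end{proposition}

\begin{proof}
Factors on which $h$ is constant split off, so we discard them. Put $n=\dim Y$ and $k=\dim B$. Then $n-k\geq2$. The analytic set
\[
Z=\{(y,\eta)\in Y\times(\Omega(B)\setminus\{0\}):(h^*\eta)_y=0\}
\]
has dimension at most $k$. Indeed, $h^*\eta$ has finitely many zeros unless some $h_i^*\eta$ vanishes identically. This happens only in type (2), for $\eta$ in finitely many lines and for one index $i$ at a time. The zero set then has dimension one.

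Let $\widehat Y=Y\times_B\CC^k$, which is the cover of $Y$ with group $\ker h_*$. The lift $\widehat h:\widehat Y\to\CC^k$ is proper and has the same fibres as $h$. For a regular value $b$ put $H=\widehat h^{-1}(b)$, and consider $\psi=\log|\widehat h-b|^2$ on $\widehat Y\setminus H$.

Identify $\Omega(B)$ with $\CC^k$ and let $\widehat Z$ be the lift of $Z$. The critical points of $\psi$ correspond to the fibre over $b$ of the map
\[
\widehat Z\to\CC^k,\qquad(y,\eta)\mapsto\widehat h(y)-\overline\eta.
\]
By Sard's theorem they are isolated for almost every $b$. Near each of them add to $\psi$ a small generic real linear function of holomorphic coordinates, multiplied by a cut-off function. We obtain a Morse function whose critical points lie where the cut-off functions equal one. At these points its Levi form is that of $\psi$.

The Levi form of $\psi$ is pulled back from $\PP^{k-1}$, so it vanishes on a complex subspace $N$ of dimension $n-k+1$. At a critical point the Hessian $A$ therefore satisfies $A(v)+A(\sqrt{-1}v)=0$ for $v\in N$. A real subspace on which $A$ is positive definite thus meets $N$ in real dimension at most $n-k+1$. So the index is at least $n-k+1\geq3$.

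Low sublevel sets, together with $H$, are tubular neighbourhoods of $H$. Hence, up to homotopy, $\widehat Y$ is obtained from $H$ by attaching cells of dimension at least three.
\end{proof}

\begin{proposition}\label{propQuartic}
Let $f$ and $h$ be as in Proposition \ref{propTypes}, with $h$ of type (3). Then $f_*$ is not an isomorphism onto $\ker h_*$.
\end{proposition}

\begin{proof}
The map $Q\times Q\to\check\PP^2$ which sends two points to their secant or tangent line is a morphism. It is given by the vector product of homogeneous coordinates, which vanishes to order one on the diagonal $\Delta$. So it pulls the class of a line back to $K_1+K_2-\Delta$, where $K_i$ is the pull-back of $K_Q$ from the $i$-th factor.

Let $g=(q_i\circ f_i):X\to Q^4$, and let $\Delta_{ij}\subset Q^4$ be the diagonals. The six secant maps agree on $g(X)$. Thus $g^*(K_i+K_j-\Delta_{ij})\in H^2(X,\ZZ)$ is independent of the pair $\{i,j\}$. Consequently
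\[
g^*\Theta=0,\qquad\text{where }\Theta=\Delta_{13}+\Delta_{24}-\Delta_{14}-\Delta_{23}.
\]

Choose $a,b$ in the finite index subgroup $\bigcap_iq_{i*}H_1(S_i,\ZZ)$ of $H_1(Q,\ZZ)$ with intersection number $a\cdot b\neq0$. Choose $s_i\in\G_i$, $1\leq i\leq4$, with images $a,-a,b,-b$ respectively. The elements $(s_1,s_2,1,1)$ and $(1,1,s_3,s_4)$ lie in $\ker h_*$ and commute.

If $f_*$ were an isomorphism onto $\ker h_*$, they would define a map from a $2$-torus to $X$. Since $Q^4$ is aspherical, its composition with $g$ is homotopic to the product of a loop in the first two factors and a loop in the last two. Up to a common sign, $\Delta_{13}$ and $\Delta_{24}$ take the value $a\cdot b$ on this torus, while $\Delta_{14}$ and $\Delta_{23}$ take the value $-a\cdot b$. So $g^*\Theta$ takes the value $\pm4\,a\cdot b\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFour}]
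Lemma \ref{lemAdm}(1) and Theorem \ref{thmCoab} provide $h$, and $B\neq0$ because $\oG$ has infinite index. Proposition \ref{propTypes} gives the three types, and Proposition \ref{propLef} gives the assertion on generic fibres.

The type depends only on the commensurability class of $\oG$ in $D$. Indeed, on a common finite index subgroup of $D$, two homomorphisms to free abelian groups with commensurable kernels have the same kernel. So $\dim B$ is determined.

Suppose that $\oG$ has type (3) and has a K\"ahler subgroup $G$ of finite index. By Lemma \ref{lemSub} the inclusion $G\leq\prod p_i(G)$ is admissible. Lemma \ref{lemAdm}(1) and Theorem \ref{thmCoab} applied to it give $f'$ and an additive map of type (3) whose kernel is the isomorphic image of $f'_*$. This contradicts Proposition \ref{propQuartic}.

Additive maps of types (1) and (2) are obtained by adding four copies of a branched double cover of an elliptic curve, respectively of the Abel--Jacobi map of a curve of genus two. Their generic fibres realise these types, by Proposition \ref{propLef} and Lemma \ref{lemSub}.

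For type (3), take a smooth quartic $Q$ and resolve a two-dimensional component of $\{x\in Q^4:\sum x_i\in|K_Q|\}$. The resulting map to $Q^4$ geometrically surjects onto pairs, since two points determine a line. Apply Lemma \ref{lemAdm}(2) and then Theorem \ref{thmCoab}. The sum map to $\mathrm{Jac}(Q)$ is constant on the image, so $\ker h_*$ lies in the kernel of a homomorphism to $\ZZ^6$ with finite index image. Hence $\dim B=3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corFour}]
Let $G$ be the K\"ahler subgroup. Discard, one at a time, the factors which $G$ meets trivially, and replace the others by the projections of $G$. By Lemma \ref{lemSub}, $G$ is then full and subdirect in a product of $k$ copies of $\ZZ$ and $s$ surface groups, with $k+s\leq4$. Its projection to the surface factors is admissible. If $s=4$, we conclude by Theorem \ref{thmFour}, unless $G$ has finite index and is thus virtually a product.

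Let $s\leq3$. By fullness $G\cap\ZZ^k$ has finite index in $\ZZ^k$. So after passing to a finite index subgroup, $G=\ZZ^k\times G'$ with $G'$ contained in the surface factors. For $s\geq2$ we apply Theorem \ref{thmCoab} and Proposition \ref{propTypes}. We may then assume that $G'$ is a product of $s$ surface groups, or that $s=3$ and $G'=\ker h_*$ with $h$ of type (1).

In both cases $G'$ is K\"ahler, so $k=b_1(G)-b_1(G')$ is even. In particular $k=0$ if $s=3$. The converse follows from Proposition \ref{propLef}.
\end{proof}

\section{Images which are not virtually coabelian}\label{secBall}

We will deduce Theorem \ref{thmCounter} from the following quadratic relation. Let $C$ be the curve of genus two with equation $w^5=t(t-1)$. The forms $\alpha_0=dt/w^3$ and $\beta_0=dt/w^4$ are a basis of $\Omega(C)$. Let $\BB\subset\CC^2$ be the unit ball.

\begin{theorem}\label{thmRelation}
There are a smooth compact quotient $X$ of $\BB$, a holomorphic map $(u_j):X\to C^{267}$ which geometrically surjects onto pairs, and constants $c_j$, not all zero, such that
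\[
\sum_{j=1}^{267}c_j\;u_j^*\alpha_0\otimes u_j^*\beta_0=0\qquad\text{in }\Omega(X)\otimes_\CC\Omega(X).
\]
\end{theorem}

The $u_j$ will be translates of one map by elements of the commensurator of a lattice. Such translates have been used before to construct K\"ahler groups with unusual properties, for instance in \cite{LP}. Here we exploit that the representations generated by holomorphic one-forms are very small.

\subsection*{Hirzebruch's surface}
Put $\zeta=e^{2\pi\sqrt{-1}/5}$, $\lambda=1-\zeta$, $\tau=(1+\sqrt5)/2$ and $F=\QQ(\sqrt5)$. Let $\mathbf U$ be the unitary group over $F$ of the Hermitian form $\mathrm{diag}(1,1,-\tau^{-1})$ on $\QQ(\zeta)^3$. This form has signature $(2,1)$ at one real place and is definite at the other. Let $\Lambda(\lambda^n)$ be the group of matrices in $\mathbf U(F)\cap\mathrm{GL}_3(\ZZ[\zeta])$ congruent to the identity modulo $\lambda^n$. It acts properly and cocompactly on $\BB$.

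Yamazaki and Yoshida identified $\Lambda(\lambda)$ with the hypergeometric monodromy group of weights $(\frac25,\frac25,\frac25,\frac25,\frac25)$ from \cite{DM}. This gives the following statement.

\begin{theorem}[{\cite{YY}; see also \cite[Theorem 3.1]{Koi}}]\label{thmYY}
The quotient $\Lambda(\lambda)\backslash\BB$ is the quintic del Pezzo surface $\overline M_{0,5}$. The quotient map is unramified over $M_{0,5}$ and is branched with order five along the ten boundary curves.
\end{theorem}

The group $\Lambda(\lambda^2)$ is torsion-free, since no non-trivial root of unity is congruent to $1$ modulo $\lambda^2$. Put $X_0=\Lambda(\lambda^2)\backslash\BB$. This is a well-known surface of Hirzebruch. We derive the properties that we need from Theorem \ref{thmYY}.

\begin{lemma}\label{lemHirz}
There is a non-constant holomorphic map $u:X_0\to C$ such that each of $\alpha=u^*\alpha_0$ and $\beta=u^*\beta_0$ spans the eigenspace in $\Omega(X_0)$ of a character of $\Lambda(\lambda)$.
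\end{lemma}

\begin{proof}
The group $H_1(M_{0,5},\ZZ)\cong\ZZ^5$ is generated by meridians of the boundary curves. By Theorem \ref{thmYY}, the image of $\Lambda(\lambda)$ in $\mathrm{PU}(2,1)$ therefore has abelianisation $(\ZZ/5)^5$.

For each of the six vectors
\[
v=e_1,\ e_2,\ e_3,\ e_1+e_3,\ e_2+e_3,\ e_1+e_2+\tau e_3
\]
the number $\langle v,v\rangle$ is a unit. So the reflections $x\mapsto x-\lambda\langle x,v\rangle v/\langle v,v\rangle$ belong to $\Lambda(\lambda)$. They have linearly independent images under the homomorphism $g\mapsto(g-1)/\lambda$ to the additive group of $3\times3$ matrices over $\FF_5$, whose kernel is $\Lambda(\lambda^2)$. The only scalars in $\Lambda(\lambda)$ are the powers of $\zeta$. Hence $X_0\to\overline M_{0,5}$ is an abelian cover of degree at least $5^5$. Over $M_{0,5}$ it must then be the maximal abelian cover of exponent five.

Let $t:M_{0,5}\to M_{0,4}=\PP^1\setminus\{0,1,\infty\}$ be a forgetful map. The unit $t(t-1)$ has a fifth root $w$ on this cover. We obtain a rational map $u=(t,w)$ from $X_0$ to $C$, which is a morphism because $C$ has positive genus. The forms $\alpha$ and $\beta$ are eigenvectors for characters pulled back from non-trivial characters of $\pi_1(M_{0,4})$.

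The eigenspace of such a character embeds in $H^1(M_{0,5},t^*\mathcal L)$, for a non-trivial rank one local system $\mathcal L$ on $M_{0,4}$. The map $t$ is a fibre bundle whose fibre is a sphere with four labelled punctures, so $R^1t_*\CC$ is constant. As $H^0(M_{0,4},\mathcal L)=0$, the Leray sequence gives $H^1(M_{0,5},t^*\mathcal L)=H^1(M_{0,4},\mathcal L)$. This space has dimension $-\chi(M_{0,4})=1$.
\end{proof}

From now on we also regard $u$, $\alpha$ and $\beta$ as defined on $\BB$.

\subsection*{Hecke translates}
The prime $11$ splits completely in $\QQ(\zeta)$. Fix a place $\p$ of $F$ above it. We identify $\mathbf U(F_\p)$ with $\mathcal G=\mathrm{GL}_3(\QQ_{11})$ so that the integral points become $K_\p=\mathrm{GL}_3(\ZZ_{11})$. Let $\mathbb A_f$ denote the finite adeles of $F$, and let $K=K_\p K^\p\leq\mathbf U(\mathbb A_f)$ be the principal congruence subgroup of level $\lambda^2$. Thus $\mathbf U(F)\cap K=\Lambda(\lambda^2)$.

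Let $\mathcal A$ be the space of maps $\varphi:\mathbf U(\mathbb A_f)\to\Omega(\BB)$ which are right invariant under some compact open subgroup and satisfy
\[
\varphi(\gamma g)=\gamma_*\varphi(g)\quad\text{for }\gamma\in\mathbf U(F),\qquad\text{where }\gamma_*=(\gamma^{-1})^*.
\]
This is the space of holomorphic one-forms on the tower of Shimura surfaces of $\mathbf U$. The group $\mathbf U(\mathbb A_f)$ acts on it by right translation. We use one consequence of Matsushima's formula and Rogawski's classification.

\begin{theorem}[{\cite{Rog}; see \cite[Section 3.1]{DR} or \cite[Section 3]{Mar}}]\label{thmRog}
As a representation of $\mathcal G$, the space $\mathcal A$ is a direct sum of irreducible representations, each induced from a character of a parabolic subgroup of type $(2,1)$.
\end{theorem}

Suppose that such a summand $\pi$ has a non-zero $K_\p$-fixed vector. By the Iwasawa decomposition, its restriction to $K_\p$ is the space of locally constant functions on a projective plane over $\QQ_{11}$. Let $K_1$ be the kernel of $K_\p\to\mathrm{GL}_3(\FF_{11})$. Then
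\begin{equation}\label{eqSmall}
\dim\pi^{K_\p}=1\qquad\text{and}\qquad\pi^{K_1}\cong\CC[\PP^2(\FF_{11})].
\end{equation}
The permutation representation of $K_\p$ on the right is the same for all these $\pi$.

\begin{lemma}\label{lemLift}
There are $K$-fixed elements $\varphi_\alpha,\varphi_\beta\in\mathcal A$ with $\varphi_\alpha(1)=\alpha$ and $\varphi_\beta(1)=\beta$ which generate irreducible representations $\pi_\alpha,\pi_\beta$ of $\mathcal G$.
\end{lemma}

\begin{proof}
Write $\delta_*\alpha=\chi(\delta)\alpha$ for $\delta\in\Lambda(\lambda)$. Define $\varphi(\gamma k)=\gamma_*\alpha$ on $\mathbf U(F)K$, and $\varphi=0$ elsewhere. Every $\delta\in\Lambda(\lambda)$ normalises $K$, so $\delta\varphi=\chi(\delta)\varphi$.

The $\p$-component of $\delta$ lies in $K_\p$, and its component away from $\p$ commutes with $\mathcal G$. Hence each $\mathcal G$-isotypic component $\varphi'$ of $\varphi$ is $K$-fixed and satisfies $\delta\varphi'=\chi(\delta)\varphi'$. Evaluating at $1$ and using Lemma \ref{lemHirz}, we find $\varphi'(1)\in\CC\alpha$.

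These values add up to $\alpha$, so one of them is non-zero. We rescale that component to obtain $\varphi_\alpha$. An isotypic $K_\p$-fixed vector generates an irreducible representation, because $\dim\pi^{K_\p}=1$. The same argument applies to $\beta$.
\end{proof}

The group $\Lambda_\p=\mathbf U(F)\cap\mathcal GK^\p$ acts on the Bruhat--Tits building of $\mathrm{PGL}_3(\QQ_{11})$. Its vertex set is $\mathcal G/\QQ_{11}^*K_\p$, and we denote the base vertex by $v_0$.

\begin{lemma}\label{lemBuilding}
The group $\Lambda_\p$ acts transitively on the vertices. If $\gamma,\gamma'\in\Lambda_\p$ and $\gamma v_0\neq\gamma'v_0$, then $\gamma_*\alpha\wedge\gamma'_*\alpha\neq0$.
\end{lemma}

\begin{proof}
By strong approximation for the special unitary group, the closures of $\Lambda_\p$ and $\Lambda(\lambda^2)$ in $\mathcal G$ contain $\mathrm{SL}_3(\QQ_{11})$ and $\mathrm{SL}_3(\ZZ_{11})$ respectively. The group $\mathrm{SL}_3(\QQ_{11})$ has three orbits of vertices, distinguished by the valuation of the determinant modulo $3$.

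Let $\varpi$ generate a prime of $\ZZ[\zeta]$ above $\p$. As $(\ZZ[\zeta]/\lambda^2)^*$ has order $20$, the matrix $\mathrm{diag}((\varpi/\overline\varpi)^{20},1,1)$ lies in $\Lambda_\p$. Its determinant has valuation $\pm20$, which is prime to $3$. This proves transitivity.

Now consider the closed subgroup $\Sigma=\{g\in\mathrm{PU}(2,1):g_*\alpha\wedge\alpha=0\}$. It is proper, because the stabiliser of a point of $\BB$ preserves no cotangent line. It contains the lattice $\Lambda(\lambda^2)$. By Borel density its Lie algebra is an ideal, and hence zero. So $\Sigma$ is discrete and contains $\Lambda(\lambda^2)$ with finite index.

Scalars act trivially on the building. The orbit of $v_0$ under the preimage of $\Sigma$ in $\Lambda_\p$ is therefore finite, and this preimage fixes a point of the building. That point is fixed by $\mathrm{SL}_3(\ZZ_{11})$, so it is $v_0$. Thus $\gamma_*\alpha\wedge\gamma'_*\alpha=0$ implies $\gamma^{-1}\gamma'v_0=v_0$.
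\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRelation}]
The three double cosets
\[
K_\p,\qquad K_\p\,\mathrm{diag}(11,1,1)\,K_\p,\qquad K_\p\,\mathrm{diag}(11,11,1)\,K_\p
\]
consist of $1$, $133$ and $133$ cosets $g_jK_\p$. These $267$ cosets represent $v_0$ and its neighbours, and $K_1\leq g_jK_\p g_j^{-1}$ for all $j$. For each double coset, the sum of the vectors $g_j\varphi_\alpha\otimes g_j\varphi_\beta$ over its cosets therefore lies in
\[
\big(\pi_\alpha^{K_1}\otimes\pi_\beta^{K_1}\big)^{K_\p}.
\]
By \eqref{eqSmall} this space has dimension two, since $\mathrm{GL}_3(\FF_{11})$ has two orbits on pairs of points of the projective plane. So the three sums are linearly dependent. Evaluating both tensor factors at $1$ gives
\[
\sum_{j=1}^{267}c_j'\;\varphi_\alpha(g_j)\otimes\varphi_\beta(g_j)=0,
\]
with the $c_j'$ not all zero.

By Lemma \ref{lemBuilding} there are $\gamma_j\in\Lambda_\p$ with $\gamma_jv_0=g_jv_0$. Then $g_j\in\gamma_jz_jK$ in $\mathbf U(\mathbb A_f)$, with $z_j$ central in $\mathcal G$. The element $z_j$ acts by scalars on $\pi_\alpha$ and $\pi_\beta$. Hence $\varphi_\alpha(g_j)$ and $\varphi_\beta(g_j)$ are non-zero multiples of $\gamma_{j*}\alpha$ and $\gamma_{j*}\beta$.

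Let $X$ be the quotient of $\BB$ by the torsion-free cocompact lattice $\bigcap_j\gamma_j\Lambda(\lambda^2)\gamma_j^{-1}$. The maps $u_j=u\circ\gamma_j^{-1}$ descend to $X$ and satisfy the required relation. For $i\neq j$ the map $(u_i,u_j)$ has generic rank two by Lemma \ref{lemBuilding}, so it is onto.
\end{proof}

It remains to turn the relation into a statement about fundamental groups. We do this with Chen's iterated integrals.

\begin{proof}[Proof of Theorem \ref{thmCounter}]
It suffices to treat $r=267$, since we can multiply source and target by further curves. Apply Lemma \ref{lemAdm}(2) to the map of Theorem \ref{thmRelation}. We obtain a compact ball quotient $X$, which is projective, and a map $f:X\to\prod S_j$ such that $f_*$ is admissible and has finitely presented image $\oG$.

The pull-backs $\alpha_j,\beta_j\in\Omega(S_j)$ of $\alpha_0,\beta_0$ are linearly independent, and
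\begin{equation}\label{eqFinal}
\sum_jc_j\,f_j^*\alpha_j\otimes f_j^*\beta_j=0.
\end{equation}
We may assume that $c_1\neq0$. For a based loop $\ell:[0,1]\to S_j$ put
\[
I_j(\ell)=\int_{0\leq s\leq t\leq1}\alpha_j(\dot\ell(s))\,\beta_j(\dot\ell(t))\,ds\,dt.
\]
This is the integral of the holomorphic form $(\int\alpha_j)\beta_j$ along the lift of $\ell$ to the universal cover of $S_j$. So it defines a function on $\G_j$. We have $I_j(ab)=I_j(a)+I_j(b)+\int_a\alpha_j\int_b\beta_j$, and therefore
\begin{equation}\label{eqComm}
I_j([a,b])=\int_a\alpha_j\int_b\beta_j-\int_b\alpha_j\int_a\beta_j.
\end{equation}
Iterated integrals along a loop in $X$ are bilinear in the two forms. By \eqref{eqFinal},
\[
\sum_jc_jI_j(g_j)=0\qquad\text{for all }(g_j)\in\oG.
\]
In particular $I_1$ vanishes on $\oG\cap\G_1$.

Let $D_0\leq D$ have finite index. The periods of $\alpha_1$ and $\beta_1$ remain linearly independent on $D_0\cap\G_1$. By \eqref{eqComm} there are $a,b\in D_0\cap\G_1$ with $I_1([a,b])\neq0$. Then $[a,b]$ lies in $[D_0,D_0]$ but not in $\oG$. Hence $\oG$ is not virtually coabelian.
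\end{proof}

\end{document}
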